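# Ballistic deposition and the etching model have the same steady-state roughness scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare ballistic deposition (BD) with the etching model, a standard representative of the Kardar-Parisi-Zhang (KPZ) class, in substrates of any dimension $d$ and size $L$. The etching surface is the surface of growth sites of BD, and an exact identity relates their squared roughnesses. A multiscale argument bounds all moments of the spatially averaged height jump uniformly in $L$. It follows that the two average squared roughnesses differ by a bounded amount, which is at least $v^2-o(1)$, where $v$ is the growth velocity. If either model is rough, the two have the same roughness exponent and the same scaled roughness distribution. Their roughness fluctuations $\sigma$ are asymptotically equal whenever $\sigma\gg\langle w_2\rangle^{3/4}$. In $d=1$ the excess width is $v^2+o(1)$ and, under self-affine scaling, the difference between the fluctuations vanishes.

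## 1. Introduction

Ballistic deposition [1] is one of the oldest models of kinetic roughening, and it was among the motivations for the KPZ equation [2,3]. Its universality class has been hard to establish because its finite-size corrections are very large.

The usual test is based on the squared roughness $w_2=\overline{h^2}-\overline h^{\,2}$, where bars denote spatial averages. In the steady state one expects $\langle w_2\rangle\sim L^{2\alpha}$, with roughness exponent $\alpha$. The distribution of $w_2$ is compared between models in one of the forms

$$P(w_2)=\frac1{\langle w_2\rangle}\Phi\Big(\frac{w_2}{\langle w_2\rangle}\Big),\qquad P(w_2)=\frac1\sigma\Psi\Big(\frac{w_2-\langle w_2\rangle}{\sigma}\Big),\tag{1}$$

where $\sigma$ is the standard deviation of $w_2$.

Aarão Reis [4] proposed to extract $\alpha$ from $\sigma$. For BD in $d=2$ he found effective exponents near $0.28$ from $\langle w_2\rangle$, but $0.36$–$0.37$ from $\sigma$. The latter values, and the shape of $\Psi$, agreed with those of the restricted solid-on-solid (RSOS) model and the etching model [5]. Oliveira and Aarão Reis [6] attributed the corrections to an additive constant in $w_2$, the intrinsic width [7]. Alves, Oliveira and Ferreira [8] found this constant to be close to the variance of the height increments, and obtained $\alpha=0.389(3)$ after subtracting it. The analysis was extended to $d=3,4$ in Ref. [9]. All this evidence is numerical.

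Rigorous work has dealt mostly with the growth regime. Penrose [10] introduced the next-arrival heights of BD and their representation by paths. Sudijono [11] showed that these heights evolve autonomously, and used this to bound the height variance linearly in time. Chatterjee [12] constructed stationary states from a first-moment bound on the height differences.

The autonomous rule of Ref. [11] is the etching rule, a fact that to our knowledge has not been pointed out. It does not by itself equate the roughnesses, because the gap between the two surfaces is unbounded. Here we control this gap in the steady state. This turns the numerical agreement between BD and the etching model into a theorem valid in every dimension, and gives an exact expression for the excess intrinsic width of BD. We do not derive the KPZ equation from either model.

In Sec. 2 we define the models, derive the identity and state the results. In Sec. 3 we prove the bounds on the height jumps. In Sec. 4 we apply them to roughness distributions and fluctuations. Sec. 5 contains our conclusions.

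## 2. Ballistic deposition and its surface of growth sites

The substrate is periodic, with $N=L^d$ columns and $L\ge3$. Each column has an independent Poisson clock of rate 1. A ring at $x$ raises $h_x$ to

$$u_x=\max_{z\in\mathcal N}\,[h_{x+z}+a(z)].\tag{2}$$

The set $\mathcal N=-\mathcal N\subset\{-1,0,1\}^d$ contains the origin and its nearest neighbors. We assume $a(z)=a(-z)\in\{0,1\}$ and $a(0)=1$. In the original BD, $\mathcal N$ has no other elements and $a(z)=0$ for $z\ne0$. The next-nearest neighbor version (BDNNN) [4,13] has $a=1$ at the nearest neighbors and is also covered. We call $u$ the *surface of growth sites* and $g_x=u_x-h_x\ge1$ the *jump*.

A ring at $x$ increases only $h_x$, so its effect on $u$ is

$$u_y\to\max\{u_y,\;u_x+a(y-x)\},\qquad y-x\in\mathcal N.\tag{3}$$

For BD, $u_x$ grows by one unit and each lower neighbor is raised to the old value of $u_x$. This is the rule obtained in Ref. [11], and it is exactly the growth version of the etching model used in Ref. [4]. A flat $h$ gives a flat $u$, so the two models are realized on one probability space.

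We write $W,\sigma$ for the squared roughness of $h$ and its steady-state standard deviation, and $\tilde W,\tilde\sigma$ for those of $u$. Also $R=\max h-\min h$, $\|X\|_p=\langle|X|^p\rangle^{1/p}$, and $|x|$ is the maximum norm. Constants $C$ depend only on $d$, and constants $C_p$ on $d$ and $p$.

**Chains.** Extend heights and clocks periodically to $\mathbb Z^d$. A *chain* from $y$ to $x$ in a time window consists of sites $y=x_0,\dots,x_n=x$, with steps in $\mathcal N$, and rings at $x_1,\dots,x_n$ at increasing times in that window. We allow $n=0$. Its *weight* is $\sum_i a(x_i-x_{i-1})\le n$. Iterating Eq. (2) gives, as in Ref. [10],

$$h_x(t)=\max\,[h_y(s)+\text{weight}],\tag{4}$$

where the maximum is over all $y$ and all chains from $y$ to $x$ in $(s,t]$.

Set $b=8\cdot3^d$ and $c=1/(4d)$. Two estimates hold in a window of length $t$.

- **(A)** The expected number of chains with $n$ rings that start (or end) at a given site is at most $(3^dt)^n/n!$. This is at most $e^{-n}$ for $n\ge bt$.
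- **(B)** If $|x-y|\le ct$, a chain joins $y$ to $x$ except with probability $e^{-t/4}$. Indeed, a shortest lattice path needs $n\le t/4$ exponential waiting times, and their sum exceeds $t$ with probability at most $2^ne^{-t/2}$.

**Steady state.** Apply (B) from the highest column and (A) at every site. For any initial surface and $t\ge L/c$, this gives $P(R(t)>bt+1)\le2Ne^{-t/4}$, and the same bound on $R$ holds at all later times.

One profile is accessible from all others, up to a vertical shift. To reach it, deposit at the origin until that column is strictly the highest, then once on every other column, in order of lattice distance from the origin. Hence there is a unique steady state. It is translation invariant and satisfies

$$\|R\|_p\le C_pL.\tag{5}$$

Both surfaces advance with the same velocity $v=v(L)=\langle g_x\rangle$.

**The identity.** Let $\Delta_xf$ be the change of $f(h)$ caused by a ring at $x$, and let $\mathcal L=\sum_x\Delta_x$. Then $\langle\mathcal Lf\rangle=0$ for any function of the height differences that is bounded by a polynomial in $R$. For distinct columns,

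$$\mathcal L(h_x-h_y)^2=2(h_x-h_y)(g_x-g_y)+g_x^2+g_y^2,$$

so that $(u_x-u_y)^2=(1+\mathcal L)(h_x-h_y)^2-2g_xg_y$. Summing over pairs and dividing by $2N^2$, we obtain for every configuration

$$\tilde W=W+\mathcal LW-U,\qquad U=\overline g^{\,2}-\overline{g^2}/N,\qquad 0\le U\le\overline g^{\,2}.\tag{6}$$

We can now state the results. Let $\Lambda=\|R+1\|_4$.

**Theorem 1.** *For all $d\ge1$, $L\ge3$ and every rule (2),*

$$\langle W\rangle-\langle\tilde W\rangle=v^2+\operatorname{Var}\overline g-\langle g_x^2\rangle/N,\tag{7}$$

$$v^2-CL^{20/21-d}\le\langle W\rangle-\langle\tilde W\rangle\le C,\tag{8}$$

$$\|W-\tilde W\|_p\le C_p\|W+1\|_p^{1-1/(2p)}\qquad(p=1,2,\dots),\tag{9}$$

$$|\sigma-\tilde\sigma|\le C+\frac C\sigma\min\big\{\|W+1\|_2^{3/2},\;\Lambda^2\big\}.\tag{10}$$

**Corollary.** *Suppose that the average roughness of one of the two surfaces diverges as $L\to\infty$.*

*(i) Then $\langle W^p\rangle/\langle\tilde W^p\rangle\to1$ for every integer $p\ge1$, and $W/\langle W\rangle-\tilde W/\langle\tilde W\rangle\to0$ in mean. Thus, if $\alpha$ or $\Phi$ exists for one surface, it exists and is the same for the other.*

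*(ii) If also $\sigma/\langle w_2\rangle^{3/4}\to\infty$ for one of them, then $\sigma/\tilde\sigma\to1$. Moreover, $(W-\langle W\rangle)/\sigma-(\tilde W-\langle\tilde W\rangle)/\tilde\sigma\to0$ in mean square. Thus the exponent extracted from $\sigma$ and the function $\Psi$ also coincide.*

The condition in (ii) is much weaker than the scaling $\sigma\sim\langle w_2\rangle$ on which Ref. [4] relies.

A sharper statement holds when the local growth rate forgets the initial profile, that is, when

$$\lim_{t\to\infty}\limsup_{L\to\infty}\Big\langle\big|E[g_0(t)\mid h(0)]-v\big|\Big\rangle=0.\tag{11}$$

**Theorem 2.** *Property (11) holds in $d=1$. In any dimension in which it holds, $\langle W\rangle-\langle\tilde W\rangle-v^2\to0$. If in addition $\Lambda\to\infty$ and $\Lambda^2=O(\sigma)$, then $\sigma-\tilde\sigma\to0$.*

The last two conditions are those of a self-affine surface, for which $R\sim L^\alpha$ and $\sigma\sim L^{2\alpha}$.

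## 3. Height jumps in the steady state

The main step is the following estimate.

**Proposition.** *Uniformly in $L$, for all $p\ge1$ and $M\ge1$,*

$$\|\overline g\|_p\le C_p,\qquad\langle g_x\mathbf 1_{g_x>M}\rangle\le CM^{-1/9},\qquad\langle g_x^2\rangle\le CL^{20/21}.\tag{12}$$

We measure the steepness of the surface at an integer scale $r$ by

$$V_x(r)=\max_{|y-x|\le r}h_y-h_x,\qquad D(r)=\overline{V(r)},\qquad\rho(r)=D(r)/r.$$

A second argument, when present, is the time. Note that $\overline g\le1+D(1)$. Also $V_x(2r)\le V_x(r)+\sum_{\xi\in\{\pm r\}^d}V_{x+\xi}(r)$, so

$$D(2r)\le(2^d+1)D(r).\tag{13}$$

We will show that a large $\rho$ is rare at large scales, and that $\rho$ grows by at most a constant factor from scale $r^{5/4}$ down to scale $r$.

Let $j\ge j_0$ be an integer, where $j_0$ is large and depends only on $d$. Put $\gamma=j^{1/8}$ and $j'=j+5j^{5/8}$. A *piece* is a pair $(z,k)\in\mathbb Z^d\times\mathbb Z$ with $|z|\le bj$ and $0\le k\le bj$. It is *realized* from $y$ in a time window if a chain of weight at least $k$ joins $y$ to a periodic copy of $y+z$. It is *likely* if this has probability at least $e^{-\gamma}$ in a window of length $j$. The piece $(0,0)$ is likely.

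**Lemma 1.** *A likely piece is realized in a window of length $j'$ with probability at least $1-e^{-\gamma}$.*

*Proof.* We use the martingale of Aldous [14], which Ref. [11] applies to the maximal height. Start with height $0$ at the origin of the periodic substrate and $-\infty$ elsewhere. Let $T$ be the first time at which $h_z\ge k$. The heights truncated at $k$ form a finite Markov chain.

Let $\tau(h)$ be the expected remaining time from the state $h$, and let $\mu=ET$. By monotonicity, $\delta_x=-\Delta_x\tau\ge0$. Before time $T$, the backward equation gives $\sum_x\delta_x=1$. By convexity, $\sum_x(e^{\lambda\delta_x}-1)\le e^\lambda-1$ for all real $\lambda$. Hence $\exp[-\lambda\tau(h(t))-(e^\lambda-1)t]$, stopped at $T$, is a supermartingale. With $e^\lambda=1-\theta$, this gives

$$Ee^{\theta T}\le(1-\theta)^{-\mu}\qquad(\theta<1).$$

Take $\theta=j^{-1/2}\le1/2$. The bound at $-\theta$, together with $P(T\le j)\ge e^{-\gamma}$, yields $\mu\ln(1+\theta)\le\theta j+\gamma$. Since $-\ln(1-\theta)\le(1+2\theta)\ln(1+\theta)$, the bound at $\theta$ yields

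$$P(T>j')\le e^{-\theta j'+(1+2\theta)(\theta j+\gamma)}\le e^{2-3\gamma}\le e^{-\gamma}.\qquad\square$$

**Lemma 2.** *In the steady state, $v\le C$. With $s=2j'$ and $X=h_0(s)-h_0(0)$,*

$$E|X-vs|\le Cs^{8/9}.\tag{14}$$

*Moreover, with $K=8bd+1$,*

$$P(\rho(r)>K)\le Cr^{-1/9}\qquad(r\ge j_0),\tag{15}$$

*and the last two bounds in Eq. (12) hold.*

*Proof.* Let $(z^*,k^*)$ be a likely piece with the largest $k$. Let $A(z)$ be the largest weight of a chain from $0$ to $z\in\mathbb Z^d$ in a window of length $j$, and put $\theta=\gamma/(bj)$.

For a given $z$, a chain with at most $bj$ rings and weight above $k^*$ exists with probability at most $e^{-\gamma}$. Longer chains are controlled by (A). Therefore

$$\sum_zEe^{\theta A(z)}\le(2bj+1)^d\big(e^{\theta k^*}+e^{\theta bj-\gamma}\big)+\sum_{n>bj}e^{\theta n-n}\le Cj^de^{\theta k^*}.$$

Successive windows are independent, so a flat start gives $Ee^{\theta h_0(nj)}\le(Cj^de^{\theta k^*})^n$. The velocity does not depend on the start, by Eqs. (4) and (5). Jensen's inequality then gives

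$$vj\le k^*+Cj^{7/8}\ln j.$$

In particular $v\le C$, and $EX=vs\le2k^*+Cj^{8/9}$.

By symmetry, $(-z^*,k^*)$ is likely too. Realizing the two pieces in succession shows that $P(X<2k^*)\le2e^{-\gamma}$. Since $X\ge0$, it follows that $E|X-2k^*|\le Cj^{8/9}$. This proves Eq. (14). As $k^*\le bj$, it also gives

$$E(X-2bj)_+\le Cj^{8/9}.\tag{16}$$

Take $j=4dr$. By (B), $X\ge V_0(r,0)$ with conditional probability at least $1/2$, given $h(0)$. Equation (16), translation invariance and convexity give $\langle(D(r)-8bdr)_+\rangle\le Cr^{8/9}$. This implies Eq. (15).

The jumps of $h_0$ in $(0,s]$ that exceed $4bj$ add up to at most $2(X-2bj)_+$. Their expected sum is $s\langle g_0\mathbf 1_{g_0>4bj}\rangle$, which proves the second bound in Eq. (12). That bound implies $\langle g_0^{11/10}\rangle\le C$. Finally, $g_0\le R+1$, so Hölder's inequality and Eq. (5) give

$$\langle g_0^2\rangle\le\langle g_0^{11/10}\rangle^{20/21}\langle g_0^{20}\rangle^{1/21}\le CL^{20/21}.\qquad\square$$

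**Lemma 3.** *Let $m=\lceil j^{1/4}\rceil$, $S=mj$ and $J=2bS$. For every initial surface and every $p\ge1$,*

$$E\big[(1+\rho(j,S))^p\big]^{1/p}\le C_p\,\big(1+\rho(J,0)\big).\tag{17}$$

*Proof.* Divide $(0,S]$ into $m$ slabs of length $j$. Call $x$ *good* if the following hold for all $y,y'$ within distance $j^2$ of $x$.

- (G1) No chain that lies in one slab and ends at $y$ has more than $bj$ rings.
- (G2) Every piece realized from $y$ in a slab is likely.
- (G3) Every likely piece is realized from $y$ in every interval $((i-1)j',ij']\subset(0,S]$, with $i$ an integer.
- (G4) If $i\ge0$ is an integer, $t=S-ij'\ge j/2$ and $|y-y'|\le ct$, then a chain joins $y$ to $y'$ in $(ij',S]$.

The number of conditions is polynomial in $j$. By (A), (B) and Lemma 1, each fails with probability at most $e^{-\gamma}$. So $x$ is bad with probability at most $e^{-\gamma/2}$. All sites used below for a good $x$ are within distance $CS<j^2$ of it.

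*Step 1: shortening an optimal chain.* The use of convex combinations of path segments here is in the spirit of Alexander [15].

Let $x$ be good. Let $x^*$ be a highest site at time $S$ within distance $j$ of $x$, and let $H$ be its height. An optimal chain for $H$ in Eq. (4) starts at some $y$ at time $0$. By (G1) and (G2), its displacements and weights in the slabs are likely pieces $(z_i,k_i)$, $i=1,\dots,m$. Put $w=(x^*-y)/m$, so that $|w|\le bj$.

For an integer $1\le n\le m$, consider the polytope

$$\Big\{\lambda\in[0,1]^m:\ \sum_i\lambda_i=n,\ \sum_i\lambda_iz_i=nw\Big\}.$$

It contains the point $\lambda_i=n/m$. A vertex has at most $d+1$ fractional coordinates (the Shapley-Folkman argument). The support $I$ of a vertex therefore satisfies

$$n\le|I|\le n+d+1,\qquad\Big|\sum_{i\in I}z_i-nw\Big|\le(d+1)bj.$$

Discard the pieces in $I$ and realize the others in succession from $y$, using (G3). This takes a time at most $(m-n)j+5mj^{5/8}\le S-nj/2$. It brings the site $x^*-\sum_Iz_i$ to height at least $H-(n+d+1)bj$. By (G4), that height spreads over a distance $cnj/2$ in the remaining time. Hence, for $n_0\le n\le m$ with $n_0=4(d+1)b/c$,

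$$|x'-x^*+nw|\le cnj/4\quad\Longrightarrow\quad h_{x'}(S)\ge H-2bnj.\tag{18}$$

Choose $\xi(x)\in j\mathbb Z^d$ with $|\xi(x)-n_0w|\le j$. This vector takes at most $C$ values. Put $B=2bn_0$ and $m'=\lfloor cm/(n_0b+1)\rfloor$, so that $m'\ge m/C$ and $m'|\xi(x)|\le cS$. Equation (18) applies to $x'=x-i\xi(x)$ with $n=in_0$, because $|x'-x^*+nw|\le2ij$. It gives

$$h_{x-i\xi(x)}(S)\ge h_x(S)+V_x(j,S)-Bji\qquad(1\le i\le m').\tag{19}$$

*Step 2: summing along lines.* Fix a site $x_0$ and a possible vector $\xi$. Put $f_i=h_{x_0-i\xi}(S)+Bji$ for $0\le i\le m'$. Mark an index $i<m'$ if the site $x_0-i\xi$ is good and its vector is $\xi$.

For a marked $i$, Eq. (19) gives $f_{i'}\ge f_i+V_{x_0-i\xi}(j,S)$ for all $i<i'\le m'$. If $i_1$ is the first marked index, the sum telescopes:

$$\sum_{i\text{ marked}}V_{x_0-i\xi}(j,S)\le f_{m'}-f_{i_1}.$$

By (G4), $f_{i_1}\ge h_{x_0}(0)$. By (G1), $f_{m'}\le h_{x_0}(0)+V_{x_0}(J,0)+(b+B)S$. The sum is therefore at most $V_{x_0}(J,0)+CS$, and this also holds when no index is marked. Averaging over $x_0$ and summing over $\xi$, we get

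$$\overline{\mathbf 1_{\rm good}V(j,S)}\le\frac C{m'}\big[D(J,0)+S\big]\le Cj\,\big(1+\rho(J,0)\big).\tag{20}$$

*Step 3: bad sites.* Let $Z_x$ be the largest number of rings in a chain in $(0,S]$ that ends within distance $j$ of $x$. By Eq. (4),

$$V_x(j,S)\le V_x(j+Z_x,0)+Z_x.$$

Let $n\ge0$ be the least integer with $j+Z_x\le2^nJ$. The probability that $x$ is bad with a given value of $n$ is at most $\exp(-2^n\gamma/2)$. For $n=0$ this was shown above, and for $n\ge1$ it follows from (A). By Minkowski's inequality and Eq. (13), the $L^p$ norm of $\overline{\mathbf 1_{\rm bad}V(j,S)}$ is at most

$$\sum_{n\ge0}e^{-2^n\gamma/(2p)}(2^d+1)^nJ\,\big(1+\rho(J,0)\big)\le C_p\big(1+\rho(J,0)\big).$$

Together with Eq. (20), this proves the lemma. $\square$

*Proof of the Proposition.* Only the first bound remains. Define scales by $r_0=j_0$ and $r_{n+1}=J(r_n)\ge r_n^{5/4}$, and times by $t_0=0$ and $t_{n+1}=t_n-S(r_n)$. In the stationary process, put $Y_n=\rho(r_n,t_n)$. Applying Lemma 3 $n$ times, with the Markov property, gives

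$$E\big[Y_0^{2p}\,\mathbf 1_{Y_n\le K}\big]\le\big[C_{2p}^{\,n}(1+K)\big]^{2p}.$$

By Eq. (15), there is almost surely a first $n$ with $Y_n\le K$. If this $n$ is positive, then $Y_{n-1}>K$. The Cauchy-Schwarz inequality and Eq. (15) yield

$$\langle Y_0^p\rangle\le K^p+C\sum_{n\ge1}\big[C_{2p}^{\,n}(1+K)\big]^p\,r_{n-1}^{-1/18}.$$

The scales grow doubly exponentially, so the series converges, and it does not depend on $L$. Since $\overline g\le1+r_0Y_0$, the proof is complete. $\square$

## 4. Application to roughness distributions and fluctuations

**Proof of Theorem 1.** Averaging Eq. (6) gives Eq. (7). The Proposition then gives Eq. (8).

For the other two bounds, put $\eta_x=h_x-\overline h$. Write $\eta^\pm$ for positive and negative parts, and define

$$q_x^+=[(\eta_x+g_x)^+]^2-[\eta_x^+]^2,\qquad q_x^-=[\eta_x^-]^2-[(\eta_x+g_x)^-]^2.$$

Both are nonnegative. Let $Q=\overline{q^+}+\overline{q^-}$. Since $N\Delta_xW=q_x^+-q_x^--g_x^2/N$ and $|\eta_x|,|\eta_x+g_x|\le R+1$, we have

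$$\Theta:=\sum_x|\Delta_xW|\le Q+\overline g^{\,2},\qquad Q\le2(R+1)\,\overline g.\tag{21}$$

We also need to bound $Q$ in terms of $W$. Put $W_\pm=\overline{(\eta^\pm)^2}$ and $F=(W_++1)^p-W_-^p$. Split the effect of a ring at $x$ into two stages.

First, $\eta_x$ is raised by $g_x$. This increases $F$ by at least

$$\big[(W_++1)^{p-1}q_x^++W_-^{p-1}q_x^-\big]/N.$$

Next, all the $\eta_y$ are lowered by $g_x/N$. This changes each of $W_\pm^{1/2}$ by at most $g_x/N$. Because $g_x\le1+2\sqrt{NW}$, these two quantities stay below $C(W+1)^{1/2}$. So $F$ decreases by at most $C_p(W+1)^{p-1/2}g_x/N$.

The condition $\langle\mathcal LF\rangle=0$ now gives

$$\big\langle(W_++1)^{p-1}\overline{q^+}+W_-^{p-1}\overline{q^-}\big\rangle\le C_p\big\langle\overline g\,(W+1)^{p-1/2}\big\rangle.$$

We have $\overline{q^-}\le W_-$, and Eq. (2) implies $\overline{q^+}\le C(W_++1)$. The left side is therefore at least $\langle Q^p\rangle/C_p$. By Hölder's inequality,

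$$\langle Q^p\rangle\le C_p\|\overline g\|_{2p}\|W+1\|_p^{p-1/2}.\tag{22}$$

Equations (6) and (21) give $|W-\tilde W|\le Q+2\overline g^{\,2}$. Hence Eq. (9) follows from Eq. (22) and the Proposition.

For the fluctuations, we use $0=\langle\mathcal L(W^2)\rangle=2\langle W\mathcal LW\rangle+\langle\sum_x(\Delta_xW)^2\rangle$. With Eq. (6), this gives the exact relation

$$\operatorname{Var}(\tilde W+U)=\sigma^2+\langle(\mathcal LW)^2\rangle-\Big\langle\sum_x(\Delta_xW)^2\Big\rangle.\tag{23}$$

The average of $U$, which is the whole of Eq. (7), does not appear here. By the triangle inequality for standard deviations,

$$|\sigma-\tilde\sigma|\le(\operatorname{Var}U)^{1/2}+\frac1\sigma\Big[\langle(\mathcal LW)^2\rangle+\Big\langle\sum_x(\Delta_xW)^2\Big\rangle\Big].\tag{24}$$

The bracket is at most $2\langle\Theta^2\rangle$. Equations (12), (21) and (22) then prove Eq. (10). $\square$

**Proof of the Corollary.** By Eq. (8), both averages diverge. Equation (9) gives $\|W-\tilde W\|_p=o(\|W\|_p)$, which proves (i).

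For $p=2$ and large $L$, it also gives $\|W-\tilde W\|_2\le C(\langle w_2\rangle+\sigma)^{3/4}$, with the right side evaluated for either surface. Under the hypothesis of (ii), this is $o(\sigma)$ for the surface in question. Both claims of (ii) follow. $\square$

**Proof of Theorem 2.** Assume Eq. (11). Fix $t$ and $M$, and let $\varphi_x\in[-1,1]$ be any functions of $h(0)$.

By (A), for $n\ge bt$, the variable $\min\{g_x(t),M\}$ agrees with a function of $h(0)$ and the clocks within distance $n+1$ of $x$, except with probability $Ce^{-n}$. Given $h(0)$, the covariances of these variables therefore decay with distance, uniformly in $L$. Their $\varphi$-weighted spatial average concentrates on its conditional mean as $L\to\infty$. Removing the truncation by Eq. (12), we obtain

$$\lim_{t\to\infty}\limsup_{L\to\infty}E\,\big|\overline{\varphi\,(g(t)-v)}\big|=0,\tag{25}$$

uniformly in the choice of $\varphi$.

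Take $\varphi=1$. By stationarity, $\overline g-v\to0$ in mean, and by Eq. (12) the convergence holds in every $L^p$. Likewise $\overline{g^2}/N\to0$ in every $L^p$, since it is at most $\overline g^{\,2}$ and its mean vanishes. Thus $U-v^2\to0$ in $L^2$. This proves the claim about the averages and removes the first term in Eq. (24).

Now let $\Lambda\to\infty$. We show that the bracket in Eq. (24) is $o(\Lambda^2)$. Its second term is $o(\Lambda^2)$, because $\sum_x(\Delta_xW)^2\le9(R+1)^2\,\overline{g^2}/N$. For its first term, write

$$\mathcal LW=2\,\overline{\eta g}+(1-1/N)\,\overline{g^2}.$$

Let $G_M=\overline{g\mathbf 1_{g>M}}$, whose mean is at most $CM^{-1/9}$. Then $\overline{g^2}\le M\overline g+(R+1)G_M$. Since $\overline\eta=0$, we also have

$$\big|\overline{\eta(t)g(t)}\big|\le\big|\overline{\eta(0)(g(t)-v)}\big|+M\,\overline{|\eta(t)-\eta(0)|}+[R(0)+R(t)]\,G_M(t).$$

The first term is controlled by Eq. (25), with $\varphi=\eta(0)/(R(0)+1)$. The second has mean at most $2Mvt$. Divide by $\Lambda$, let $L\to\infty$, and then let $t,M\to\infty$. This shows that $\mathcal LW/\Lambda\to0$ in probability. By Eqs. (12) and (21), that ratio is bounded in $L^3$, so it also tends to zero in $L^2$. If $\Lambda^2=O(\sigma)$, Eq. (24) gives $\sigma-\tilde\sigma\to0$.

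It remains to prove Eq. (11) in $d=1$. We use the time-shift argument of Mountford [16] and of Ramírez and Varadhan [17]. Let $f_t(h)=E[\min\{g_0(t),M\}\mid h(0)=h]$, and fix $s=2j'$. For $0\le\delta\le s$, put

$$\epsilon(r)=\frac{\delta}{(r+\sqrt t)\ln(1+\sqrt t)},\qquad\text{so that}\quad\int_0^t\epsilon(r)\,dr=\delta.$$

Then $f_{t+\delta}$ is the same expectation at time $t$, with all clock rates at time $t-r$ changed to $1+\epsilon(r)$. For large $t$, these rates are at most $2$.

Apply (A) with doubled rates. For either choice of rates, and with probability tending to one, the chains that determine $g_0(t)$ use only rings at $(x,t-r)$ with $|x|\le2b(r+1+\sqrt t)+1$. In this region, the relative entropy of the two Poisson laws is at most

$$C\int_0^t\epsilon(r)^2(r+\sqrt t)\,dr=\frac{C\delta^2}{\ln(1+\sqrt t)}.$$

By Pinsker's inequality, $f_{t+\delta}-f_t\to0$ as $t\to\infty$, uniformly in $h$, $L$ and $\delta\le s$.

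Hence $f_t$ may be replaced by $s^{-1}\int_0^sf_{t+\delta}\,d\delta$. By Eq. (12), this differs in mean by at most $CM^{-1/9}$ from $s^{-1}E[h_0(t+s)-h_0(t)\mid h(0)]$. By Eq. (14), the latter differs in mean from $v$ by at most $Cs^{-1/9}$. Also, $f_t$ differs in mean from $E[g_0(t)\mid h(0)]$ by at most $CM^{-1/9}$. Letting $M,s\to\infty$ proves Eq. (11). $\square$

## 5. Conclusion

We proved that the steady-state average squared roughnesses of BD and of the etching model differ by a bounded amount in every dimension. Whenever they diverge, the two models have the same roughness exponent and the same function $\Phi$. When $\sigma\gg\langle w_2\rangle^{3/4}$, they also have the same scaling of $\sigma$ and the same function $\Psi$. The same results relate BDNNN to its own surface of growth sites, Eq. (3).

The results are consistent with published data in $d=2$. The asymptotic velocities were measured separately as $3.33396(3)$ for BD [8] and $3.3340(1)$ for the etching model [18], and they must be equal. The lower bound in Eq. (8) then tends to $v^2\approx11.1$. This accounts for most of the squared intrinsic width of BD, whose square root was estimated as $3.6(2)$ [8].

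Equation (6) also gives an estimator with no fitted parameter. In BD, the average of $w_2-\overline g^{\,2}+\overline{g^2}/N$ equals the average squared roughness of the etching model at every $L$. Equation (23) and Theorem 2 show how the excess width drops out of $\sigma$, which is the mechanism behind the method of Ref. [4].

Some questions remain open here. We have not related BD to the RSOS model, to BDNNN or to the KPZ equation. Nor have we shown that the roughness follows a power law, or that $\sigma$ and $\langle w_2\rangle$ scale with the same exponent. For $d\ge2$, Theorem 1 is unconditional, but the sharp limits in Theorem 2 depend on property (11), which we proved only in $d=1$.
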